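\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\X}{\mathbf{X}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\Ein}{\mathbf{Ein}}
\renewcommand{\a}{\mathfrak{a}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hD}{\widehat{D}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
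\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\Rk}{Rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ball}{Ball}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[Lattice actions of maximal rank]{A short proof of global rigidity for projective and conformal lattice actions of maximal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pecastaing studied the closed projective and conformal manifolds on which a cocompact lattice of the largest possible real rank acts. We give a short proof of their classification, flatness included. A volume estimate in the Cartan bundle replaces cocycle super-rigidity and entropy, and an observation on intervals of length $\pi$ replaces the analysis of intersections of charts. In the projective case, the manifold is $\S^n$ or $\R P^n$. In signature $(p,q)$ with $2\leq p\leq q$, it is $\S^p\times\S^q$ or one of $q-p+1$ explicit quotients by an involution. All these quotients occur, so the original conformal statement needs a correction when $p<q$.
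\end{abstract}

\section{Introduction}

Projective and conformal structures carry no canonical volume, and their automorphism groups need not preserve any finite measure. Large automorphism groups are nevertheless rare. If a connected simple Lie group acts on a closed manifold with such a structure, its real rank is at most that of the group of the model space $\X$, and equality forces the manifold to be a quotient of the universal cover of $\X$. This is due to Bader--Nevo \cite{BN} and Frances--Zeghib \cite{FZ} in the conformal case, and to Bader--Frances--Melnick \cite{BFM} for parabolic geometries. Zimmer's program predicts the same behavior for lattices of higher rank.

For cocompact lattices, the question was treated by Pecastaing in two articles. The first \cite{Pec1} establishes the rank bound and flatness in the conformal case. It relies on cocycle super-rigidity, on the entropy methods of \cite{BRHW,BFH}, on the higher-rank Oseledets theorem and on Pesin's stable manifolds. The second \cite{Pec2} adapts this to the projective case and obtains the global conclusions, by a case-by-case study of unions of hemispheres and of Minkowski patches. Brown, Rodriguez Hertz and Wang \cite{BRHW2} have since classified the actions of lattices of $\SL(n+1,\R)$ on closed $n$-manifolds without assuming any invariant structure, by means of measure rigidity.

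The purpose of this article is to prove the classification directly, with none of these tools and no result of \cite{Pec1,Pec2}. The main external ingredient is the exponential decay of matrix coefficients.

\subsection{Main results}

Throughout, $G$ is a connected simple Lie group with finite center and real rank at least $2$, and $\Gamma<G$ is a cocompact lattice. The first result is Theorem 1 of \cite{Pec2}.

\begin{theorem}\label{thm:proj}
Let $\nabla$ be a linear connection on a closed $n$-manifold $M$, where $n=\Rk_\R G$. If some homomorphism $\rho:\Gamma\to\Proj(M,[\nabla])$ has infinite image, then $(M,[\nabla])$ is projectively equivalent to the standard $\S^n$ or $\R P^n$.
\end{theorem}

For the conformal statement, let $2\leq p\leq q$, and let $\widetilde{\Ein}{}^{p,q}=\S^p\times\S^q\subset\R^{p+1}\times\R^{q+1}$ carry the conformal class of $-g_{\S^p}\oplus g_{\S^q}$. For $0\leq j\leq q-p$, let $\tau_j$ be the involution which fixes the last $j$ coordinates of $\R^{q+1}$ and changes the sign of all the other coordinates of $\R^{p+1}\times\R^{q+1}$. It is conformal, and it has no fixed point because it is antipodal on $\S^p$. We set
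\[
\Ein^{p,q}_j=\widetilde{\Ein}{}^{p,q}/\langle\tau_j\rangle .
\]
Thus $\Ein_0^{p,q}$ is the Einstein universe $\Ein^{p,q}$.

\begin{theorem}\label{thm:conf}
Let $(M,g)$ be a closed pseudo-Riemannian manifold of signature $(p,q)$, where $2\leq p\leq q$ and $\Rk_\R G=p+1$. If some homomorphism $\rho:\Gamma\to\Conf(M,g)$ has unbounded image, then $(M,g)$ is conformally equivalent to $\widetilde{\Ein}{}^{p,q}$ or to $\Ein^{p,q}_j$ for some $0\leq j\leq q-p$.

Conversely, each of these manifolds admits such an action, for a suitable choice of $G$ and $\Gamma$.
\end{theorem}

\begin{remark}\label{rem:correction}
Theorem 2 of \cite{Pec2} has the same hypotheses, but lists only $\Ein^{p,q}$ and $\widetilde{\Ein}{}^{p,q}$. For $p=q$ it is exactly the statement above. \emph{For $p<q$ it is false as stated}, and Theorem \ref{thm:conf} is its sharp replacement.

Indeed, $\SO_0(p+1,q)$ is then simple of real rank $p+1$ and commutes with $\tau_1$, so its cocompact lattices act on $\Ein_1^{p,q}$, with unbounded image. This manifold is not simply connected. Nor is it homeomorphic to $\Ein^{p,q}$: since $\tau_0\tau_1$ is a reflection of $\S^q$, exactly one of the two is orientable. The missing case arises at the beginning of Section 5 of \cite{Pec2}, where the bound $|\pi_1(M)|\leq2$ is obtained but the deck involution is not identified.
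\end{remark}

\subsection{Structure of the proof: volume, contraction, completeness}

Let $\X=H/P$ be the model space, that is $\R P^n$ or $\Ein^{p,q}$, and let $\Aut(M)$ stand for $\Proj(M,[\nabla])$ or $\Conf(M,g)$. Both theorems will be deduced from the following one. It includes Lorentzian signature, where completeness was left open in \cite{Pec2}.

\begin{theorem}\label{thm:complete}
Let $M$ be a closed $n$-manifold with a projective structure $(n\geq2)$, or with a conformal structure of signature $(p,q)$ $(1\leq p\leq q$, $n\geq3)$. Suppose that $\rho:\Gamma\to\Aut(M)$ has unbounded image. Then $\Rk_\R G\leq\Rk_\R H$. In case of equality, $M$ is flat and its developing map $\widetilde M\to\X$ is a covering.
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item We suspend the action of $\Gamma$ on the Cartan bundle $B$. Birkhoff's theorem gives a linear map $\Lambda$ from a Cartan subspace of $\g$ to one of $\h$, which records growth rates. Although $M$ has no natural volume, $B$ has one, and the decay of matrix coefficients for this volume shows that $\Lambda$ is injective.
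\item If the ranks agree, the generator of the homotheties of $\R^n$ lies in the image of $\Lambda$. A convergent series then produces a contracting sequence in $\Gamma$, and a single rescaling gives both flatness and an embedded copy of $\R^n$ or $\R^{p,q}$. These \emph{maximal charts} cover $M$.
\item A projective line, or a light ray, parametrized by angle, spends a time exactly $\pi$ in a maximal chart at each visit. Visits therefore cannot accumulate in finite time, and completeness follows.
\end{enumerate}

The outline is Pecastaing's. From \cite{Pec1,Pec2} come the use of an invariant measure above the Haar measure (following \cite{BFH}), the choice of a uniformly contracting direction, the maximal charts, and the passage from closed invariant sets to all of $M$. The simplification lies mainly in the volume argument of Step 1 and in Step 3. Several other ideas are borrowed. Triangularizing a cocycle on a flag bundle goes back to Furstenberg \cite{Fur}, and Lemma \ref{lem:triangular} is a form of Lyapunov's regularity criterion. Zimmer \cite{ZimK} applied property (T) to $L^2$-spaces of frame bundles, and spectral gaps are a known source of positive Lyapunov exponents \cite{FS}. Rescaling in the Cartan bundle is Frances's method of holonomy sequences \cite{Fra}, and light rays serve global purposes in \cite{FM}. The last paragraph of Section \ref{s:complete} is the usual argument with complete vector fields, as in \cite{Pal}.

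\subsection*{Plan of the article}

Section \ref{s:prelim} gathers notation and the quoted results. Section \ref{s:contraction} constructs the contracting sequences, and Section \ref{s:charts} the maximal charts. Theorem \ref{thm:complete} is proved in Section \ref{s:complete}. Section \ref{s:pi1} determines $\pi_1(M)$ and proves Theorems \ref{thm:proj} and \ref{thm:conf}.

\subsection*{Conventions and notations}

The manifold $M$ is smooth and connected. Signature $(p,q)$ means $p$ negative signs, with $p\leq q$. \emph{Unbounded} means not relatively compact in the Lie group $\Aut(M)$. We fix a maximal compact subgroup $K<G$ and a Cartan subspace $\a\subset\g$, and put $A=\exp\a$. The Haar probability measure of $G/\Gamma$ is denoted by $\lambda$.

\section{Model spaces and Cartan geometries}\label{s:prelim}

\subsection{The model spaces}

In the projective case, let $V=\R^{n+1}$ and $\widetilde H=\SL^\pm(n+1,\R)$, and let $\widetilde\X=\S^n$ be the set of half-lines of $V$. In the conformal case, let $V=\R^{p+1,q+1}$ and $\widetilde H=O(p+1,q+1)$, and let $\widetilde\X=\S^p\times\S^q$ be the set of isotropic half-lines. In both cases, $H=\widetilde H/\{\pm\id\}$ and $\X=\widetilde\X/\{\pm\id\}$. The real rank of $H$ is $n$ or $p+1$, respectively.

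Take a basis $(e_0,e_1,\dots)$ of $V$. In the conformal case, we choose it so that the quadratic form is $2v_0v_{n+1}+Q(v_1,\dots,v_n)$. Let $P<H$ be the stabilizer of $[e_0]\in\X$, and let
\[
E=\tfrac1{n+1}\diag(n,-1,\dots,-1),\qquad\text{respectively}\qquad E=\diag(1,0,\dots,0,-1).
\]
The eigenspaces of $\ad E$ give a grading $\h=\h_{-1}\oplus\h_0\oplus\h_1$, in which $\h_{\pm1}$ are abelian. We have $P=H_0\ltimes\exp\h_1$, where $H_0$ is the centralizer of $E$. The map $(\xi,h)\mapsto e^\xi h$ is a diffeomorphism from $\h_{-1}\times P$ onto
\[
\Omega=\{h\in H\ :\ \text{the $e_0$-coordinate of $he_0$ is non-zero}\}.
\]
The open set $\Omega/P\subset\X$ is an affine chart or a Minkowski patch. It has full measure.

Choose a Cartan involution sending $E$ to $-E$, and use it to define a Euclidean norm on $\h$. Put $d=\dim\h$ and $|h|=\|\Ad h\|=\|\Ad h^{-1}\|$. This function is proper on $H$, so the sets
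\[
P(R)=\{h\in P\ :\ |h|\leq R\}
\]
are compact.

\subsection{Triangular products}

Choose a Cartan subspace $\a_H\ni E$ on which the Cartan involution is $-\id$, and positive roots which are non-negative on $E$. Let $S=Z_H\exp(\a_H)N$ be the corresponding minimal parabolic subgroup of $H$, where $Z_H$ is compact and $N$ is unipotent. Then $S=(S\cap H_0)\ltimes\exp\h_1\subset P$, and $P/S$ is compact. Let $\chi:S\to\a_H$ be the homomorphism $ze^{v}u\mapsto v$.

\begin{lemma}\label{lem:triangular}
Let $(s_k)$ be a bounded sequence in $S$, and let $h_k=s_k\cdots s_1$. If $\chi(h_k)=o(k)$, then $|h_k|=e^{o(k)}$.
\end{lemma}

\begin{proof}
In the ordered root space decomposition of $\h$, write $\Ad s_j=D_j+U_j$, with $D_j$ block diagonal and $U_j$ strictly block triangular and bounded. On the root space of $\alpha$, the map $D_j$ is $e^{\alpha(\chi(s_j))}$ times an isometry. Since $\max_{j\leq k}\|\chi(h_j)\|=o(k)$, all the products $D_jD_{j-1}\cdots D_i$ with $i\leq j\leq k$ have norm at most $e^{o(k)}$, uniformly in $i$ and $j$.

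Now expand $(D_k+U_k)\cdots(D_1+U_1)$. The terms with at least $d$ factors $U_j$ vanish. There remain at most $(k+1)^d$ terms, each made of fewer than $d$ factors $U_j$ and at most $d$ products of consecutive $D_j$.
\end{proof}

\subsection{The Cartan bundle}

We use the following standard facts, for which see \cite[Ch.~I and IV]{Kob}, \cite{Sha} and \cite{CS}. A connection with torsion is first replaced by its symmetric part, which has the same geodesics.

The structure of $M$ is equivalent to a principal $P$-bundle $\pi_B:B\to M$ with a normal Cartan connection $\omega\in\Omega^1(B,\h)$. This form is an isomorphism on each tangent space, reproduces the generators of the $P$-action, and satisfies $R_h^*\omega=\Ad(h^{-1})\omega$ for $h\in P$. The group $\Aut(M)$ acts \emph{properly} on $B$, commutes with $P$ and preserves $\omega$.

We give $B$ the Riemannian metric $\|\omega\|$, for which $\Aut(M)$ acts by isometries. Right translation by $h\in P$ is $|h|$-Lipschitz. It preserves the volume, because $|\det\Ad h|=1$ on $\h$.

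Let $\exp(b,\xi)$ be the image of $b$ under the time-one flow of $\omega^{-1}(\xi)$, when it exists. Let $\kappa_b(u,v)=d\omega_b(\omega^{-1}u,\omega^{-1}v)+[u,v]$ be the curvature, which vanishes if $u$ or $v$ lies in $\p$. Automorphisms commute with $\exp$ and preserve $\kappa$. For $h\in P$,
\begin{equation}\label{eq:equiv}
\exp(bh,\xi)=\exp(b,\Ad(h)\xi)\,h,\qquad
\kappa_{bh}(u,v)=\Ad(h)^{-1}\kappa_b(\Ad(h)u,\Ad(h)v).
\end{equation}
In the first formula, either side is defined as soon as the other is.

The structure is flat if and only if $\kappa=0$. In that case, over a simply connected base, there is a $P$-equivariant map $\hD$ from the Cartan bundle to $H$ which pulls the Maurer--Cartan form back to $\omega$. It is unique up to left translation, and it covers the developing map $D$ from the base to $\X$.

\subsection{Two classical theorems}

The first one is the quantitative form of property (T).

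\begin{quoted}[Cowling \cite{Cow}; see also {\cite[Theorem 1.1]{Oh}}]\label{thm:decay}
For $a\in A\setminus\{1\}$, there is $\delta>0$ with the following property. In any unitary representation of $G$ without non-zero invariant vectors, any two $K$-invariant vectors $u,v$ satisfy
\[
|\langle a^ku,v\rangle|=O(e^{-\delta k})\,\|u\|\,\|v\|\qquad(k\geq0),
\]
with an implied constant independent of $u$ and $v$.
\end{quoted}

The center of $G$ lies in $K$, so this statement only involves the adjoint group. We also use Moore's theorem that $A$ is ergodic on $(G/\Gamma,\lambda)$, see \cite[Ch.~2]{Zim}.

The second one is a standard form of super-rigidity for linear representations. It is needed only in Section \ref{s:pi1}.

\begin{quoted}[Margulis {\cite[Ch.~VII and IX]{Mar}}]\label{thm:margulis}
Let $L$ be an open subgroup of a real linear algebraic group, with Lie algebra $\mathfrak l$, and let $\Gamma\to L$ be a homomorphism. If its image is infinite, then $\g$ embeds in $\mathfrak l\otimes\C$ as a real Lie algebra. If its image is unbounded, then $\g$ embeds in $\mathfrak l$.
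\end{quoted}

\section{Contracting sequences}\label{s:contraction}

In this section and the next, $M$ and $\rho$ are as in Theorem \ref{thm:complete}, and we write $\gamma b$ for $\rho(\gamma)b$. Our goal is the following.

\begin{proposition}\label{prop:contraction}
We have $\Rk_\R G\leq\Rk_\R H$. Suppose that equality holds, and let $F\subset M$ be non-empty, closed and $\Gamma$-invariant. Then there are a point $b\in\pi_B^{-1}(F)$ and elements $\gamma_k\in\Gamma$, $\ell_k\in H_0$, indexed by an infinite set of positive integers, such that
\begin{enumerate}
\item the points $\gamma_kb\,\ell_k^{-1}$ stay in a compact subset of $B$,
\item $|\ell_k|\leq e^{k+o(k)}$ and $\|\Ad(\ell_k)|_{\h_{-1}}\|\leq e^{-k+o(k)}$.
\end{enumerate}
\end{proposition}

\subsection{A volume estimate}

Let $\hB=(G\times B)/\Gamma$, where $\gamma$ acts by $(g,b)\mapsto(g\gamma^{-1},\gamma b)$. It has commuting actions of $G$ on the left and of $P$ on the right. It fibers over $G/\Gamma$, the fibers are copies of the Riemannian manifold $B$, and $G$ permutes them isometrically. Integrating their volumes against $\lambda$ gives a Radon measure $m$ on $\hB$, invariant under both $G$ and $P$.

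The representation of $G$ on $L^2(\hB,m)$ has no non-zero invariant vector. Indeed, such a vector is a $\Gamma$-invariant function in $L^2(B)$. Since $\rho(\Gamma)$ is unbounded and $\Aut(M)$ acts properly, every compact subset of $B$ has infinitely many pairwise disjoint $\Gamma$-translates. The function therefore vanishes almost everywhere.

\begin{lemma}\label{lem:volume}
Let $C\subset\hB$ be compact and let $a\in A\setminus\{1\}$. There is $\epsilon>0$ such that the projection $\overline C_k\subset G/\Gamma$ of
\[
C_k=\{z\in C\ :\ a^kz\in C\cdot P(e^{\epsilon k})\}
\]
satisfies $\lambda(\overline C_k)\to0$.
\end{lemma}

\begin{proof}
All balls are taken inside the fibers of $\hB\to G/\Gamma$. Choose $r,c_0>0$ and a $K$-invariant compact set $C'$ such that, for $z\in C$ and $t\leq r$, the ball $\Ball(z,t)$ lies in $C'$ and has volume at least $c_0t^d$. Put $R=e^{\epsilon k}$, where $\epsilon$ will be fixed below.

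Let $z\in C_k$, and write $a^kz=z'h$ with $z'\in C$ and $h\in P(R)$. Since right translation by $h^{-1}$ is $R$-Lipschitz,
\[
a^k\Ball(z,r/R)=\Ball(z'h,r/R)\subset\Ball(z',r)\,h\subset C'P(R).
\]
Hence $C'\cap a^{-k}C'P(R)$ contains a ball of radius $r/R$ centered in $C$ above each point of $\overline C_k$. By Fubini's theorem and Theorem \ref{thm:decay},
\begin{equation}\label{eq:volume}
c_0(r/R)^d\,\lambda(\overline C_k)\leq\big\langle a^k\mathbf 1_{C'},\mathbf 1_{C'P(R)}\big\rangle
=O(e^{-\delta k})\,m(C'P(R))^{1/2}.
\end{equation}

To bound the last factor, take a maximal family $(h_i)$ in $P(R)$ such that the operators $\Ad h_i$ are $1/R$-separated. They lie in a ball of radius $R$ in a space of dimension $d^2$, so their number is $O(R^{2d^2})$. For any $h\in P(R)$, some $i$ satisfies $\|\Ad(hh_i^{-1})-\id\|\leq1$. So the sets $P(2)h_i$ cover $P(R)$, and $m(C'P(R))=O(R^{2d^2})$ by $P$-invariance of $m$.

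Now (\ref{eq:volume}) gives $\lambda(\overline C_k)=O(e^{-\delta k}R^{d+d^2})$, and any $\epsilon<\delta/(d+d^2)$ is suitable.
\end{proof}

\subsection{The Lyapunov map}

The space $Y=\hB/S$ is compact, because $G/\Gamma$, $M$ and $P/S$ are. Choose a Borel section $\sigma:Y\to\hB$ with image in a compact set $C$. The relation
\[
a\,\sigma(y)=\sigma(ay)\,c(a,y)
\]
defines a Borel cocycle $c:A\times Y\to S$, which is bounded when $a$ stays in a compact set.

Let $F\subset M$ be non-empty, closed and $\Gamma$-invariant, and let $Y_F\subset Y$ be the image of $G\times\pi_B^{-1}(F)$. The probability measures on $Y_F$ which project to $\lambda$ form a non-empty compact convex set. The abelian group $A$ has a fixed point in it. As $\lambda$ is $A$-ergodic, almost every ergodic component of this fixed point still projects to $\lambda$. Let $\mu$ be such a component, and define
\[
\Lambda:\a\to\a_H,\qquad\Lambda(X)=\int\chi(c(e^X,y))\,d\mu(y).
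\]
The map $\Lambda$ is additive by invariance of $\mu$, and locally bounded. It is therefore linear.

For $a=e^X$, we claim that
\begin{equation}\label{eq:birkhoff}
\chi(c(a^k,y))=k\Lambda(X)+o(k)\qquad\text{for $\mu$-almost every $y$.}
\end{equation}
By Birkhoff's theorem, $\frac1k\chi(c(a^k,y))$ converges almost everywhere, to a function with mean $\Lambda(X)$. For $a'\in A$, the difference
\[
\chi(c(a^k,a'y))-\chi(c(a^k,y))=\chi(c(a',a^ky))-\chi(c(a',y))
\]
is bounded in $k$. So the limit is $A$-invariant, hence constant, which proves (\ref{eq:birkhoff}).

\begin{lemma}\label{lem:injective}
The map $\Lambda$ is injective.
\end{lemma}

\begin{proof}
Suppose that $\Lambda(X)=0$ with $X\neq0$, and let $a=e^X$. By (\ref{eq:birkhoff}) and Lemma \ref{lem:triangular}, we have $|c(a^k,y)|=e^{o(k)}$ almost everywhere. So, for any $\epsilon>0$, the set of $y$ such that $\sigma(y)\in C_k$ has $\mu$-measure tending to $1$. Since $\mu$ projects to $\lambda$, we get $\lambda(\overline C_k)\to1$. This contradicts Lemma \ref{lem:volume}.
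\end{proof}

\subsection{Proof of Proposition \ref{prop:contraction}}

Lemma \ref{lem:injective}, with $F=M$, gives the rank inequality. If the ranks are equal, then $\Lambda$ is bijective for every $F$. Let $a=e^X$, where $\Lambda(X)=E$. Write
\[
c(a,y)=\ell(y)\,e^{Z(y)},\qquad\ell(y)\in S\cap H_0,\quad Z(y)\in\h_1.
\]
Both $\ell$ and $Z$ are bounded. Let $\ell_k(y)=\ell(a^{k-1}y)\cdots\ell(y)$, with $\ell_0=1$. By (\ref{eq:birkhoff}), we have $\chi(\ell_k(y))=kE+o(k)$ almost everywhere. As $e^E$ is central in $H_0$, Lemma \ref{lem:triangular} applied to $s_k=e^{-E}\ell(a^{k-1}y)$ gives
\[
|e^{-kE}\ell_k(y)|=e^{o(k)}.
\]
This implies the estimates in (2), and also $\|\Ad(\ell_k(y))^{-1}|_{\h_1}\|\leq e^{-k+o(k)}$. Consequently, the series
\[
W(y)=\sum_{k\geq0}\Ad(\ell_k(y))^{-1}Z(a^ky)\ \in\h_1
\]
converges almost everywhere. It satisfies $W(y)=Z(y)+\Ad(\ell(y))^{-1}W(ay)$. Since $\h_1$ is abelian, the corrected section $\sigma'(y)=\sigma(y)e^{-W(y)}$ satisfies
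\[
a\,\sigma'(y)=\sigma(ay)\,\ell(y)\,e^{Z(y)-W(y)}=\sigma'(ay)\,\ell(y).
\]
Iterating, we get $a^k\sigma'(y)\,\ell_k(y)^{-1}=\sigma'(a^ky)$.

By Poincar\'e recurrence, for almost every $y\in Y_F$, the vectors $W(a^ky)$ are bounded along an infinite set of integers $k$. Fix such a $y$, put $\ell_k=\ell_k(y)$, and write $\sigma'(y)=[g,b]$, so that $\pi_B(b)\in F$. For these $k$, the points $[a^kg,b\,\ell_k^{-1}]$ stay in a compact subset of $\hB$. That subset is contained in the image of a compact subset of $G\times B$, which provides elements $\gamma_k$ satisfying (1). \qed

\section{Maximal charts and flatness}\label{s:charts}

\begin{definition}
An open set $U\subset M$ is a \textbf{maximal chart} if there is a $P$-equivariant diffeomorphism $\pi_B^{-1}(U)\to\Omega$ which pulls the Maurer--Cartan form back to $\omega$.
\end{definition}

\begin{proposition}\label{prop:charts}
If $\Rk_\R G=\Rk_\R H$, then $M$ is covered by maximal charts. In particular, it is flat.
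\end{proposition}

\begin{proof}
The complement $F$ of the union of all maximal charts is closed and $\Gamma$-invariant. Suppose that it is not empty. Take $b,\gamma_k,\ell_k$ from Proposition \ref{prop:contraction}, and put $b_k=\gamma_kb\,\ell_k^{-1}$. We construct a maximal chart containing $\pi_B(b)\in F$, which is a contradiction.

The points $b_k$ stay in a compact set. Hence there is a ball $\mathcal U\subset\h_{-1}$ around $0$ on which the maps $\exp(b_k,\cdot)$ are all defined, take values in a common compact set, and project to open embeddings of $\mathcal U$ into $M$. The map $\Ad(\ell_k)$ sends any given bounded subset of $\h_{-1}$ into $\mathcal U$ when $k$ is large. By (\ref{eq:equiv}), for $\xi$ in this subset,
\begin{equation}\label{eq:rescale}
\gamma_k\exp(b,\xi)=\exp(b_k,\Ad(\ell_k)\xi)\,\ell_k .
\end{equation}
So $\xi\mapsto\pi_B(\exp(b,\xi))$ is defined on all of $\h_{-1}$, and is an open embedding on every ball. It is thus a diffeomorphism onto an open set $U\ni\pi_B(b)$.

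Fix $\xi,u,v\in\h_{-1}$. The curvature is bounded at the points $\exp(b_k,\Ad(\ell_k)\xi)$, so (\ref{eq:equiv}) and (\ref{eq:rescale}) give
\[
\|\kappa_{\exp(b,\xi)}(u,v)\|=O\big(|\ell_k|\,\|\Ad(\ell_k)u\|\,\|\Ad(\ell_k)v\|\big)\leq e^{-k+o(k)}\longrightarrow0 .
\]
Hence $\kappa$ vanishes over $U$. As $U$ is simply connected, we have the map $\hD:\pi_B^{-1}(U)\to H$, which we normalize by $\hD(b)=1$. It sends $\exp(b,\xi)h$ to $e^\xi h$ for all $(\xi,h)\in\h_{-1}\times P$. It is therefore a diffeomorphism onto $\Omega$, and $U$ is a maximal chart.
\end{proof}

\section{Completeness}\label{s:complete}

Together with Propositions \ref{prop:contraction} and \ref{prop:charts}, the next statement proves Theorem \ref{thm:complete}. It involves no group action.

\begin{proposition}\label{prop:complete}
If the closed manifold $M$ is covered by maximal charts, then $D:\widetilde M\to\X$ is a covering.
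\end{proposition}

Let $w\in V$ span a plane with $e_0$. In the conformal case, we require this plane to be totally isotropic. There is $J\in\h$ such that $Je_0=w$ and $Jw=-e_0$; in the conformal case, this is because every endomorphism of a totally isotropic subspace extends to an element of $\so(V)$. Then
\[
e^{tJ}e_0=(\cos t)\,e_0+(\sin t)\,w .
\]
These elements $J$ give all the directions of $T_{[e_0]}\X=\h/\p$ in the projective case, and all the isotropic directions in the conformal case. As $p\geq1$, in both cases we can choose $n$ of them, $J_1,\dots,J_n$, which form a basis of $\h/\p$.

\begin{lemma}\label{lem:rays}
For each $J$ as above, the vector field $\omega^{-1}(J)$ is complete on $B$.
\end{lemma}

\begin{proof}
In $H$, the integral curves are $t\mapsto he^{tJ}$, and the $e_0$-coordinate of $he^{tJ}e_0$ has the form $\alpha\cos t+\beta\sin t$. So every maximal integral curve \emph{of the restriction to $\Omega$} is defined on an interval of length exactly $\pi$. At both ends of this interval, its projection leaves every compact subset of $\Omega/P$.

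Let $b(t)$, $t_-<t<t_+$, be a maximal integral curve in $B$, with projection $x(t)$ in $M$. Suppose that $t_+<\infty$. By compactness, there are times $t_i\to t_+$ such that $x(t_i)$ converges to a point $x$. Let $U$ be a maximal chart containing $x$.

By the first paragraph, the components of $\{t:x(t)\in U\}$ are intervals of length $\pi$. They are disjoint and lie below $t_+$, so there is a last one. It contains $t_i$ for all large $i$, so it ends at $t_+$. Then $x(t)$ leaves every compact subset of $U$ as $t\to t_+$, contradicting $x(t_i)\to x\in U$. Hence $t_+=\infty$, and likewise $t_-=-\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:complete}]
The fields $\omega^{-1}(J_i)$ are also complete on the Cartan bundle of $\widetilde M$. Fix $h\in H$, and let $\psi(t)=he^{t_1J_1}\cdots e^{t_nJ_n}$. The map $t\mapsto\psi(t)P$ is a diffeomorphism from a small open cube onto a neighborhood $\mathcal V$ of $hP$.

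Starting from any point of $\hD^{-1}(h)$ and following the $n$ flows in turn, we lift $\psi$ through $\hD$. This gives a section of $D$ over $\mathcal V$. Every point of $D^{-1}(\mathcal V)$ lies on one of these sections: above it there is a point which $\hD$ sends to some $\psi(t)$, and we can follow the flows backwards. Since $\mathcal V$ is connected and $D$ is a local diffeomorphism, distinct sections have disjoint open images. So $\mathcal V$ is evenly covered.
\end{proof}

\section{The fundamental group}\label{s:pi1}

\subsection{Common principle}

Assume that we are in the equality case of Theorem \ref{thm:complete}, and that $p\geq2$ in the conformal case. Then $\widetilde\X$ is the universal cover of $\X$, so we may identify $\widetilde M$ with $\widetilde\X$. Every automorphism of $\widetilde\X$ lifts an element of $H$, and hence belongs to $\widetilde H$. In particular, $\pi_1(M)$ is a subgroup of $\widetilde H$ acting freely on $\widetilde\X$.

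Let $U\subset M$ be a maximal chart. Its preimage in $\widetilde\X$ has $|\pi_1(M)|$ components. By uniqueness of $\hD$, each of them is one of the two antipodal sheets above a translate of $\Omega/P$. So each has half the round volume of $\widetilde\X$, and $|\pi_1(M)|\leq2$. Consequently,
\begin{equation}\label{eq:dichotomy}
M=\widetilde\X\qquad\text{or}\qquad M=\widetilde\X/\langle\tau\rangle,
\end{equation}
where $\tau\in\widetilde H$ is an involution without fixed point on $\widetilde\X$.

\subsection{Projective case}

We prove Theorem \ref{thm:proj}. First, $\rho(\Gamma)$ is unbounded, by the following argument from \cite[Section 7]{BFH}. Otherwise its closure $L$ is a compact Lie group, which preserves a Riemannian metric on $M$, so that $\dim L\leq n(n+1)/2$. By Theorem \ref{thm:margulis}, $\g$ embeds in a simple factor of $\mathfrak l\otimes\C$. This factor has rank at least $n$, hence complex dimension at least $n(n+2)$, a contradiction.

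So (\ref{eq:dichotomy}) holds. An involution $\tau$ with no fixed point on $\S^n$ does not have $1$ as an eigenvalue. Hence $\tau=-\id$, and $M$ is $\S^n$ or $\R P^n$. \qed

\subsection{Conformal case}

We prove Theorem \ref{thm:conf}. By (\ref{eq:dichotomy}), we may assume that $M=\widetilde\X/\langle\tau\rangle$. Let $V=V_+\oplus V_-$ be the orthogonal decomposition into the eigenspaces of $\tau$. As $\tau$ fixes no isotropic vector, $V_+$ is definite; let $j$ be its dimension. The conformal group of $M$ is the centralizer of $\tau$ in $\widetilde H$ modulo $\tau$, that is
\[
\Conf(M,g)=O(V_+)\times\PO(V_-).
\]
The first factor is compact and $\rho(\Gamma)$ is unbounded. By Theorem \ref{thm:margulis}, $\g$ embeds in $\so(V_-)$. So $V_-$ has at least $p+1$ negative and $p+1$ positive directions. This forces $V_+$ to be zero or positive definite, with $q+1-j\geq p+1$. Then $\tau$ is conjugate to $\tau_j$ in $O(p+1,q+1)$, and $M$ is conformally equivalent to $\Ein_j^{p,q}$.

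Conversely, let $0\leq j\leq q-p$. The group $\SO_0(p+1,q+1-j)$ is simple of real rank $p+1$, and it has cocompact lattices \cite{Bor}. It maps to $\Conf(\Ein_j^{p,q})=O(j)\times\PO(p+1,q+1-j)$ and to $\Conf(\widetilde{\Ein}{}^{p,q})=O(p+1,q+1)$ with finite kernel and closed image. Its lattices therefore have unbounded image in both groups. \qed

\begin{remark}
The proof shows that $\g$ embeds in $\so(p+1,q+1-j)$ when $M=\Ein_j^{p,q}$. So the list of \cite[Theorem 2]{Pec2} is also correct for $p<q$ under the additional hypothesis $\g\simeq\so(p+1,q+1)$.
\end{remark}

\end{document}
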